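\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Bicriteria Approximation Scheme for Planar Bisection\\ without Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum bisection is the problem of splitting a vertex-weighted graph into two
sides of equal weight by removing edges of least total cost. Fox, Klein, and
Mozes showed that, in a planar graph, a cut of at most $1+\eps$ times the optimal
cost can be found in polynomial time if the sides may miss their target weights by
an $\eps$ fraction of the total.

We give a short proof of their theorem, for arbitrary costs, weights, and target.
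It uses one shortest-path tree in the dual graph, a separator argument in the style
of Lipton and Tarjan, and the usual linear program for cuts. The same separator
also gives a quasipolynomial-time approximation scheme with exact balance when the
weights are polynomially bounded integers.
\end{abstract}

\section{Introduction}

Cutting a graph cheaply is easy. Cutting it cheaply and evenly is the
\emph{minimum bisection} problem, which is NP-hard~\cite{GJS76}.

\paragraph{Background}
How close to the optimum can we get? For general graphs, R\"acke~\cite{Racke08}
gave an $O(\log n)$-approximation. For planar graphs, Garg, Saran, and
Vazirani~\cite{GSV99} gave a 2-approximation for the variant in which each side
need only contain a third of the vertices. Fox, Klein, and Mozes~\cite{FKM15}
achieved ratio $1+\eps$ for planar bisection by allowing a small error in the
balance.

Their proof constructs a spanner. It builds and splices a family of nested cycles
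of low cost-to-weight ratio, passes to cyclic double covers of the regions between
them, and there applies prize-collecting clustering~\cite{BHM11} and
boundary-to-boundary spanners~\cite{Klein06}. The result is thinned and handed to a
dynamic program for graphs of small branchwidth.

\paragraph{Our results}
We prove the same theorem with none of these tools. Let $G=(V,E)$ have $n$
vertices, nonnegative rational edge costs $c$, and nonnegative rational vertex
weights $w$ with total $W$. For $S\subseteq V$, let $\delta(S)$ be the set of edges
with exactly one end in $S$. The \emph{cost} of $S$ is $c(\delta(S))$. We call $S$
a \emph{$b$-bipartition} if $w(S)=bW$, and write $\opt$ for the least cost of a
$b$-bipartition.

\begin{theorem}[Fox, Klein, and Mozes]\label{thm:main}
For each $\eps\in(0,1]$, the following can be done in polynomial time. Given a
planar graph $G$ with edge costs and vertex weights, and a number $b$ for which a
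$b$-bipartition exists, find a set $S\subseteq V$ with
\[
  |w(S)-bW|\le\eps W \qquad\text{and}\qquad c(\delta(S))\le(1+\eps)\,\opt .
\]
\end{theorem}

This is Theorem~1.3 of~\cite{FKM15}, the most general form of their result. Their
statements for bisections and $b$-balanced cuts follow by using unit weights and
trying each permitted size of $S$. Our algorithm is deterministic and solves
$n^{O(1/\eps^2)}$ linear programs; the bounds in~\cite{FKM15} give an exponent of
order $1/\eps^7$.

Fox et al.\ ask whether the error in the balance can be avoided. As a by-product,
we show that it can in quasipolynomial time. We know of no earlier proof of this.

\begin{theorem}\label{thm:exact}
If the weights in Theorem~\ref{thm:main} are integers, then a $b$-bipartition of
cost at most $(1+\eps)\,\opt$ can be found in time $n^{O(\eps^{-1}\log^2 n)}$ times
a polynomial in $W$ and the input length.
\end{theorem}

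\subsection{Related work}

Our separator follows the plan of Lipton and Tarjan~\cite{LT79}: take two levels
around the median, and cut the band between them along tree paths.
Miller~\cite{Miller86} used layers of faces bounded by cycles, and
Thorup~\cite{Thorup04} halved a planar graph with three root paths. Separators that
have a cheap part and a part handled by enumeration appear in the planar TSP scheme
of Arora, Grigni, Karger, Klein, and Woloszyn~\cite{AGKKW98}.

Shifting layers is Baker's technique~\cite{Baker94}, which Klein~\cite{Klein08}
applied in the dual. Marx, Misra, Neuen, and Tale~\cite{MMNT22} and Bandyapadhyay,
Lochet, Lokshtanov, Saurabh, and Xue~\cite{BLLSX22} obtain subexponential
algorithms by choosing layers that contain little of the solution and guessing that
part. Closest to our use of this idea is the quasipolynomial-time algorithm of
Cohen-Addad, Gupta, Klein, and Li~\cite{CGKL21} for planar sparsest cut. They
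exploit the fact that a random partition of the dual, at a scale comparable to the
\emph{cost} of a solution, cuts only a small \emph{number} of its edges.

Feige and Mahdian~\cite{FM06} find small balanced separators by guessing the sides
of a few vertices and finishing with a minimum cut. Our last step uses the standard
cut relaxation with one weight constraint; see Hayrapetyan, Kempe, P\'al, and
Svitkina~\cite{HKPS05} for its use on unbalanced cuts. We invoke no result from
these papers. The proof relies only on textbook facts about planar duality and
linear programming, stated in Section~\ref{sec:prelim}.

\section{Overview}

The problem is easy when every component of the graph is light. An extreme point of
the linear relaxation is fractional within only one component, so it can be rounded
with no loss in cost and little change in weight (Section~\ref{sec:round}).

There are two ways to make the components light. We can delete edges whose total
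cost is at most $\eps\,\opt$, and pay for them. We can also delete vertices,
provided we guess the side of each one. A cycle may have many vertices, but if it
contains only a constant number of edges of the optimal cut, then there are only
polynomially many guesses to try.

In a planar graph these two operations suffice (Section~\ref{sec:sep}). Group the
faces by their distance from a root in the dual, in bands of width about
$\eps^2\opt$. The borders between bands consist of cycles of $G$. After a suitable
shift, they contain only $O(1/\eps^2)$ edges of the optimal cut. Cutting across a
band is cheap, because the band is thin. A few borders and a few such cuts halve
the weight, and $O(1/\eps)$ halvings leave only light components. The algorithm
simply tries every separator of this shape (Section~\ref{sec:alg}).

\section{Preliminaries}\label{sec:prelim}

\paragraph{Achieving degree three}
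We may assume that $G$ is simple, $n\ge2$, and $W>0$. Make $G$ connected by adding
edges of cost zero, and fix a planar embedding. Replace each vertex of degree $d>3$
by a path of $d$ vertices, which inherit one edge each, in cyclic order. One of
them inherits the weight and the others get weight zero. Give each path edge cost
$2c(E)+1$, where $c(E)$ is the original total cost. Sets that cut no path edge
correspond to sets of the original graph, with the same weight and cost, and all
other sets cost more than $2\,\opt$. The new graph has size $O(n)$. So from now on
$G$ is a connected plane graph of maximum degree at most three.

\paragraph{Standard facts}
The dual $G^*$ has a vertex for each face of $G$. We identify each edge of $G$ with
the edge of $G^*$ that joins its two \emph{sides}, the (possibly equal) faces next
to it. A \emph{bond} of a connected graph is the set of edges between two nonempty
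connected sets that partition its vertices. We use the following facts;
see~\cite[Chapter~4]{Diestel} and~\cite{Schrijver}.
\begin{itemize}\itemsep=0pt
\item The cycles of $G$ are the bonds of $G^*$, and the cycles of $G^*$ are the
bonds of $G$.
\item The edges outside a spanning tree of $G^*$ form a spanning tree of $G$.
\item Given a rational linear program that minimizes a nonnegative combination of
nonnegative variables, one can find an optimal extreme point, or detect
infeasibility, in polynomial time.
\end{itemize}

\paragraph{Segments and rings}
Fix a shortest-path tree $T^*$ of $G^*$, with lengths $c$ and any root. The
\emph{depth} of a face is its distance from the root. A \emph{segment} is the edge
set of a path in $T^*$, possibly empty.

For a face $f$ and a real number $t$, let $R(f,t)$ be the set of faces reachable
from $f$ in $G^*$ using only faces of depth at least $t$. (It is empty if $f$ has
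depth less than $t$.) The edges with exactly one side in $R(f,t)$ form its
\emph{ring}, which we regard as a subgraph of $G$. There are $O(n^2)$ segments and
$O(n^2)$ rings, and they can be listed in polynomial time.

\begin{lemma}\label{lem:ring}
Every nonempty ring is a cycle of $G$.
\end{lemma}
\begin{proof}
The set $R=R(f,t)$ is connected in $G^*$. Depth never decreases as we move away
from the root in $T^*$, so every descendant of a face of $R$ is in $R$. Hence each
face outside $R$ is joined to the root by a tree path that avoids $R$. A nonempty
ring is therefore a bond of $G^*$.
\end{proof}

An \emph{$r$-separator} is a pair $(H,F)$, where the subgraph $H$ is a union of at
most $r$ vertices and at most $6r$ rings, and the edge set $F$ is a union of at
most $3r$ segments. Its \emph{pieces} are the components of $G-V(H)-F$.

\section{Separator construction}\label{sec:sep}

In this section we show that a good separator exists. The construction is used only
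in the analysis.

Given a width $\Delta>0$ and a shift $s\in[0,\Delta)$, put $t_j=j\Delta-s$ for
$j=0,1,\dots$. A face has \emph{level} $j$ if its depth lies in $[t_j,t_{j+1})$.
Let $Z$ be the set of edges whose two sides have different levels.

\begin{lemma}\label{lem:shift}
For every $\Delta>0$ and $D\subseteq E$, some shift gives
$|D\cap Z|\le c(D)/\Delta$.
\end{lemma}
\begin{proof}
The depths of the two sides of an edge $e$ differ by at most $c(e)$. For a
uniformly random shift, $e$ thus lies in $Z$ with probability at most
$c(e)/\Delta$. Sum over $e\in D$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:halve}
Fix any width and shift. For any nonnegative vertex weights $\mu$ with total $M>0$,
there is a $1$-separator $(H,F)$ such that $E(H)\subseteq Z$, $c(F)\le3\Delta$, and
every piece $K$ has $\mu(K)\le M/2$.
\end{lemma}
\begin{proof}
We first separate $G$ with three dual paths, which may be expensive. We then trade
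each path for two rings and one cheap segment.

\medskip\noindent\textbf{Three paths.}
Let $T$ be the spanning tree of $G$ formed by the edges outside $T^*$. Let $v$ be a
centroid of $T$, that is, a vertex such that each component of $T-v$ has weight at
most $M/2$. At most three faces are incident to $v$. Let $\mathcal P$ be the set of
paths in $T^*$ from the root to these faces.

Let $e$ be an edge of $T$ at $v$. The cycle in $T^*+e$ consists of $e$ and edges of
paths in $\mathcal P$. It is a bond of $G$ that meets $T$ only in $e$, so it is the
set of all edges between the two components of $T-e$. Any edge joining two
components of $T-v$ belongs to one of these bonds and is not incident to $v$, so it
lies on a path in $\mathcal P$. Consequently,
\begin{equation}\label{eq:paths}
\text{a connected subgraph of $G-v$ of weight more than $M/2$ has an edge of some
$P\in\mathcal P$.}
\end{equation}

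\noindent\textbf{The trade.}
Consider a path $P\in\mathcal P$, ending at the face $f$. Let $R_j=R(f,t_j)$, and
let $C_j$ be its ring. An edge of $C_j$ has one side of level at least $j$ and one
of level less than $j$, so $C_j\subseteq Z$. Let $I_j$ be the set of vertices all
of whose incident faces are in $R_j$. Then $I_0=V$, and $I_j$ is empty for large
$j$. So we can choose $j$ with
\[
  \mu(I_j)>M/2\ge\mu(I_{j+1}).
\]
Put the rings $C_j$ and $C_{j+1}$ into $H$. Put into $F$ those edges of $P$ whose
sides both have level $j$. Since $P$ is a shortest path from the root, these edges
form a segment of cost at most $\Delta$. Do this for each $P\in\mathcal P$, and add
$v$ to $H$. The result is a $1$-separator with $E(H)\subseteq Z$ and
$c(F)\le3\Delta$.

\medskip\noindent\textbf{The pieces.}
Suppose a piece $K$ has $\mu(K)>M/2$. By~\eqref{eq:paths}, it has an edge $e$ of
some $P\in\mathcal P$. Use the notation above for this path. Since $e\notin F$,
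some side $g$ of $e$ has level different from $j$.

Consecutive faces around a vertex are the two sides of an edge at that vertex, and
adjacent vertices share a face. As $K$ is connected and has no vertex on $C_j$, it
follows that $R_j$ contains either all or none of the faces incident to vertices of
$K$. The same holds for $R_{j+1}$. The face $g$ is one of these faces.
\begin{itemize}\itemsep=0pt
\item If $g$ has level less than $j$, then $g\notin R_j$. So $K$ is disjoint from
$I_j$, and $\mu(K)<M/2$.
\item If $g$ has level more than $j$, then the part of $P$ from $g$ to $f$ shows
that $g\in R_{j+1}$. So $K$ lies within $I_{j+1}$, and $\mu(K)\le M/2$.
\end{itemize}
Both cases contradict the choice of $K$.
\end{proof}

Repeated halving makes every piece light.

\begin{lemma}\label{lem:sep}
Let $D\subseteq E$, let $\lambda>c(D)$, and let $k$ be a positive integer. There is
a $2k$-separator $(H,F)$ such that $|D\cap E(H)|\le6k^2$, $c(F)\le\lambda/k$, and
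every piece $K$ has $w(K)\le W/k$.
\end{lemma}
\begin{proof}
Let $\Delta=\lambda/(6k^2)$, and use Lemma~\ref{lem:shift} to fix a shift with
$|D\cap Z|\le6k^2$. Start with $H$ and $F$ empty. While some piece $K$ has
$w(K)>W/k$, apply Lemma~\ref{lem:halve} to $G$, with $\mu=w$ on $K$ and $\mu=0$
elsewhere, and add the resulting $1$-separator to $(H,F)$.

Any piece chosen after $K$ is either disjoint from $K$ or has at most half its
weight. So, for each $i\ge0$, the chosen pieces with weight in
$(2^iW/k,\,2^{i+1}W/k]$ are pairwise disjoint, and there are at most $k/2^i$ of
them. Hence there are at most $2k$ rounds. At the end, $E(H)\subseteq Z$ and
$c(F)\le2k\cdot3\Delta=\lambda/k$.
\end{proof}

\section{Rounding}\label{sec:round}

Let $(H,F)$ be a separator, and let $A\subseteq V(H)$ be a guess for the part of
the solution that lies in $H$. Consider the following linear program, which we call
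$\mathrm{LP}(H,F,A)$.
\[
\begin{array}{lll}
\text{minimize}   & \sum_{e\in E\setminus F}c(e)\,y_e \\[3pt]
\text{subject to} & \sum_{v\in V}w(v)\,x_v=bW,\\[3pt]
 & y_{uv}\ge x_u-x_v \ \text{ and }\ y_{uv}\ge x_v-x_u
      & \text{for } uv\in E\setminus F,\\[3pt]
 & 0\le x_v\le1 & \text{for } v\in V,\\[3pt]
 & x_v=1 \text{ for } v\in A, \qquad x_v=0 \text{ for } v\in V(H)\setminus A.
\end{array}
\]

\begin{lemma}\label{lem:round}
Suppose that every piece of $(H,F)$ has weight at most $\eps W$, and that
$\mathrm{LP}(H,F,A)$ is feasible with optimal value $L$. In polynomial time we can
find a set $S$ with $|w(S)-bW|\le\eps W$ and $c(\delta(S))\le L+c(F)$.
\end{lemma}
\begin{proof}
Compute an optimal extreme point $(x,y)$. Then $y_{uv}=|x_u-x_v|$ for all
$uv\in E\setminus F$, since otherwise $y_{uv}$ could be moved in both directions.
Let $Q=\{v:0<x_v<1\}$. This set is disjoint from $V(H)$.

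We claim that $Q$ meets at most one piece. Suppose it meets two, in the sets $Q_1$
and $Q_2$. Choose $(a_1,a_2)\ne(0,0)$ with $a_1w(Q_1)+a_2w(Q_2)=0$, and let the
vector $z$ equal $a_1$ on $Q_1$, $a_2$ on $Q_2$, and $0$ elsewhere. If an edge
$uv\notin F$ has $z_u\ne z_v$, then exactly one of its ends is in $Q$, so
$x_u\ne x_v$. Now replace $x$ by $x'=x+\eta z$ and each $y_{uv}$ by $|x'_u-x'_v|$.
For $\eta$ in a small interval around $0$, this point is feasible and is a
nonconstant affine function of $\eta$. So $(x,y)$ is not extreme. This proves the
claim, and thus $w(Q)\le\eps W$.

For $\theta\in[0,1)$, let $S_\theta=\{v:x_v>\theta\}$. Its indicator vector agrees
with $x$ outside $Q$, so $|w(S_\theta)-bW|\le w(Q)\le\eps W$. For uniformly random
$\theta$, an edge $uv$ is cut with probability $|x_u-x_v|$, so the expected cost of
$S_\theta$ is at most $L+c(F)$. Return the cheapest of the at most $n+1$ distinct
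sets $S_\theta$.
\end{proof}

\section{The approximation scheme}\label{sec:alg}

Algorithm~\ref{alg:main} is the whole scheme.

\begin{algorithm}[ht]
\caption{Bipartition$(G,b,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $k\leftarrow\lceil1/\eps\rceil$
\FOR{each $2k$-separator $(H,F)$ whose pieces all have weight at most $W/k$}
  \FOR{each $A\subseteq V(H)$ with $|\delta(A)\cap E(H)|\le6k^2$}
    \STATE if $\mathrm{LP}(H,F,A)$ is feasible, record the set given by
           Lemma~\ref{lem:round}
  \ENDFOR
\ENDFOR
\STATE return the cheapest recorded set
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $n^{O(k)}$ choices of $(H,F)$. By Lemma~\ref{lem:ring}, each $H$ has at
most $2k+12k$ components. The set $A$ is determined by $\delta(A)\cap E(H)$
together with the membership of one vertex from each component. So the sets $A$ can
be listed in time $n^{O(k^2)}$, and the algorithm runs in polynomial time for fixed
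$\eps$.

Every recorded set has weight within $\eps W$ of $bW$. To bound the cost, let $O$
be an optimal $b$-bipartition and take any $\lambda>\opt$. Let $(H,F)$ be the
separator given by Lemma~\ref{lem:sep} for $D=\delta(O)$, and let $A=O\cap V(H)$.
Since $\delta(A)\cap E(H)=D\cap E(H)$, the algorithm tries this choice. The
indicator vectors of $O$ and of $D\setminus F$ form a feasible solution of
$\mathrm{LP}(H,F,A)$ with value at most $\opt$. So the algorithm records a set of
cost at most
\[
  \opt+c(F)\le\opt+\eps\lambda .
\]
The output does not depend on $\lambda$. Letting $\lambda$ decrease to $\opt$
shows that its cost is at most $(1+\eps)\,\opt$.
\end{proof}

\section{Exact balance}

This section is not needed for Theorem~\ref{thm:main}. To keep the balance exact,
we replace the linear program by recursion.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We solve a more general problem. Each vertex has two nonnegative \emph{charges},
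initially zero. One is paid if the vertex is in $S$, and the other if it is not.
The \emph{value} of $S$ is its cost plus the charges paid. Fix a positive integer
$k$. Given a connected plane graph with maximum degree at most three and at most
$2^h$ vertices, we compute a table that holds, for each attainable weight, a set of
that weight whose value is at most $(1+1/k)^h$ times the least possible.

This is trivial for one vertex. Otherwise, compute the rings and segments of the
current graph. Try every $1$-separator $(H,F)$ whose pieces each have at most half
the vertices, and every $A\subseteq V(H)$ with $|\delta(A)\cap E(H)|\le3k$. Delete
$F$ and require $S\cap V(H)=A$. Each remaining edge from $V(H)$ to a piece then
acts as a charge on its end in the piece. So the value of $S$, ignoring $F$, is a
nonnegative constant plus the sum of its values in the pieces. Compute the tables
of the pieces recursively, and combine them one at a time, keeping the best union
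for each total weight. Finally, restore $F$, and keep the best set of each weight
over all trials.

Let $O$ have the least value among the sets of some weight, and let $\lambda$
exceed that value. Apply Lemma~\ref{lem:shift} with $D=\delta(O)$ and
$\Delta=\lambda/(3k)$, and then Lemma~\ref{lem:halve} with unit weights. This gives
a trial with $A=O\cap V(H)$ and $c(F)\le\lambda/k$. By induction, that trial finds
a set of weight $w(O)$ and value at most
$(1+1/k)^{h-1}\lambda+\lambda/k\le(1+1/k)^h\lambda$. Letting $\lambda$ decrease to
the value of $O$ proves the guarantee.

Take $h=\lceil\log_2n\rceil$ and $k=\lceil2h/\eps\rceil$, so that
$(1+1/k)^h\le e^{\eps/2}\le1+\eps$. Each call makes $n^{O(k)}$ recursive calls and
the recursion has depth at most $h$, so there are $n^{O(kh)}$ calls in all. Each
table has at most $W+1$ entries.
\end{proof}

\paragraph{Final remarks}
Both algorithms spend most of their time guessing where the optimal cut crosses the
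rings. Can the crossings, and the separator, be chosen from shorter lists? That
might give an exponent independent of $\eps$ in Theorem~\ref{thm:main}, or
polynomial time in Theorem~\ref{thm:exact}. Both goals were posed in~\cite{FKM15},
and we leave them open.

\end{document}
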